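\documentclass[reqno,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Geometric embedding of expanders in arbitrary normed spaces}
\author{Claude}
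\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altschuler and Tikhomirov proved that a random regular graph of fixed degree on $n$ vertices is, with high probability, not a geometric graph in any normed space of dimension below $c\log n$. We show that a spectral gap alone forces this conclusion. If a regular graph of any degree, with spectral gap $\beta$ and clique number $\omega$, is a geometric graph in a $d$--dimensional normed space, then $n\le \omega\,(C/\beta)^d$. Conversely, every graph of maximal degree $\Delta$ is a geometric graph in every normed space of dimension at least $C_\Delta\log n$. The embedding threshold of every bounded-degree expander is therefore of order $\log n$, whatever the norm. The lower bound rests on an entropy inequality proved along the heat flow, and the upper bound on Gaussian correlation.
\end{abstract}

\maketitle

\section{Introduction}

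Throughout, normed spaces are real and finite-dimensional, and graphs are simple. A {\it geometric embedding} of a graph $G$ on $[n]$ into a normed space $X$ is a choice of distinct points $x_1,\dots,x_n\in X$ such that, for all $i\ne j$,
$$
\|x_i-x_j\|_X\le 1\quad\Longleftrightarrow\quad \{i,j\}\in E(G).
$$
A $\Delta$--regular graph $G$ has {\it spectral gap at least} $\beta\in(0,1]$ if the second largest eigenvalue of its adjacency matrix is at most $(1-\beta)\Delta$. We write $\omega(G)$ for the clique number, so that $\omega(G)\le\Delta+1$. This article concerns the following question.

\begin{problem}
Let $G$ be an expander on $n$ vertices. How large must the dimension of $X$ be for $G$ to embed geometrically into $X$, and does the answer depend on the norm?
\end{problem}

In Euclidean space the answer, for bounded degree, is $\Theta(\log n)$. Frankl and Maehara \cite{FM} showed that dimension $O(\Delta^2\log n)$ suffices for all graphs of maximal degree $\Delta$, and the Poincar\'e inequality gives the lower bound. The latter argument works in any class of spaces whose non-linear Poincar\'e constants are bounded; see \cite[Section~2]{AT}. Krauthgamer and Lee \cite{KL} obtained a related logarithmic lower bound for expanders in the $\ell_\infty$ grid. In a general $d$--dimensional space, the Poincar\'e constant of an expander is $O(\log d)$ by Naor's average John theorem \cite{NaorJohn}, and this order is attained by $\ell_\infty^d$. The resulting lower bound for bounded-degree expanders, recorded in \cite{AT}, is
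\begin{equation}\label{eq:old}
\dim X=\Omega\Big(\frac{\log n}{\log\log\log n}\Big).
\end{equation}
For random graphs, a union bound over discretized embeddings removes the denominator:

\begin{theorem}[Altschuler and Tikhomirov \cite{AT}]\label{thm:AT}
There is a universal constant $c>0$ such that, for fixed $\Delta\ge3$, a uniform random $\Delta$--regular graph on $n$ vertices has, with probability $1-o(1)$, no geometric embedding into any normed space of dimension at most $c\log n$.
\end{theorem}

The same method was applied to bi-Lipschitz embeddings of random regular graphs in \cite{ATmodulus}. Being a counting argument, it gives no information about a prescribed graph. To our knowledge, \eqref{eq:old} has remained the best bound valid for all expanders and all norms.

In the opposite direction, Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT} proved that bounded-degree trees embed into every normed space of dimension $64\log n/\log\log n$, which is the right order for complete trees. They asked whether the bound of Theorem~\ref{thm:AT} is likewise optimal across all normed spaces.

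\bigskip

We extend Theorem~\ref{thm:AT} from random graphs of fixed degree to all expanders of all degrees, and we answer the question from \cite{ADTT} affirmatively.

\begin{theorem}[Main result]\label{thm:main}
There is a universal constant $C>1$ for which the following holds.
\begin{enumerate}
\item[(A)] Let $G$ be a regular graph on $n$ vertices with spectral gap at least $\beta\in(0,1]$. If $G$ embeds geometrically into a normed space $X$, then
$$
\dim X\ \ge\ \frac{\log\big(n/\omega(G)\big)}{\log(C/\beta)}.
$$
\item[(B)] Let $\Delta\ge3$, and let $G$ be a graph on $n\ge2$ vertices with maximal degree at most $\Delta$. Then $G$ embeds geometrically into every normed space $X$ with
$$
\dim X\ \ge\ e^{C\Delta\log^2\Delta}\,\log n.
$$
\end{enumerate}
\end{theorem}

Thus a $\Delta$--regular graph on $n\ge(\Delta+1)^2$ vertices with spectral gap at least $\beta$ embeds into {\it no} space of dimension below $c_\beta\log n$, and into {\it every} space of dimension above $C_\Delta\log n$. By Friedman's theorem \cite{Friedman}, a random regular graph of fixed degree $\Delta\ge3$ has spectral gap at least $1/20$ with probability $1-o(1)$. Hence part (A) contains Theorem~\ref{thm:AT}.

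\begin{remark}
When $\Delta\to\infty$ with $\Delta\le n/2$, the second eigenvalue of a random $\Delta$--regular graph is $O(\sqrt\Delta)$ with high probability \cite{CGJ,TY}. Fix $\eps>0$. By part (A) and Proposition~\ref{prop:acute} below, the least dimension of a normed space admitting such a graph is $\Theta(\log n)$, with high probability, throughout the range $3\le\Delta\le n^{1-\eps}$.
\end{remark}

\begin{remark}
The dependence on $\beta$ in (A) has the optimal order; see Section~\ref{sec:smallball}. We make no such claim for the dependence on $\Delta$ in (B). Unlike the constant in \cite{AT}, our constant $C$ is not given a numerical value, since it involves universal constants from Lemmas~\ref{lem:pisier} and~\ref{lem:ell}.
\end{remark}

\section{Small-ball inequalities and graph embeddings}\label{sec:smallball}

The proof of \eqref{eq:old} places half of the vertices in one ball, whose radius may have to be as large as $\log d$. For a lower bound on the dimension it is enough to place an $e^{-O(d)}$ fraction of the vertices in a ball of constant radius. This section states an inequality of that kind, gives a second application, and discusses the sharpness of Theorem~\ref{thm:main}(A).

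\begin{definition}[Chains]
A {\it chain} is a stochastic matrix $P$ on $[n]$, reversible with respect to a probability measure $\pi$ of full support. It has {\it gap at least} $\beta\in(0,1]$ if $\langle Pg,g\rangle_{\pi}\le(1-\beta)\langle g,g\rangle_\pi$ for every $g:[n]\to\RR$ of $\pi$--mean zero. We always write $(u,v)$ for a random pair with $\PP\{u=i,v=j\}=\pi(i)P(i,j)$. For a map $f:[n]\to X$ and $r>0$, set
$$
q_{f,r}(i):=\pi\big(\{j:\ \|f(j)-f(i)\|_X\le r\}\big),\qquad i\in[n].
$$
\end{definition}

The next statement is our main technical result. It is proved in Section~\ref{sec:pf-smallball}.

\begin{proposition}[Small-ball inequality]\label{prop:smallball}
There is a universal constant $C_0>1$ with the following property. Consider a chain with gap at least $\beta$, a $d$--dimensional normed space $X$, and a map $f:[n]\to X$ with $\EE\|f(u)-f(v)\|_X\le1$. Then, for every $r>0$,
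$$
\EE\log\frac1{q_{f,r}(u)}\le d\,\log\Big(C_0+\frac{C_0}{\beta r}\Big).
$$
\end{proposition}

The choice $r=1/2$ will give Theorem~\ref{thm:main}(A). Another choice of $r$ handles bi-Lipschitz embeddings.

\begin{corollary}\label{cor:bilip}
Let $G$ be a $\Delta$--regular graph on $n$ vertices with spectral gap at least $\beta$. If the graph metric of $G$ embeds into a normed space $X$ with distortion at most $\alpha$, then
$$
\dim X\ge\frac{\log n}{2\log\Big(C_0+\frac{2C_0\log(\Delta+1)}{\beta}\cdot\frac{\alpha}{\log n}\Big)}.
$$
\end{corollary}

\begin{proof}
Scale the embedding $f$ so that $\alpha^{-1}\dist_G(i,j)\le\|f(i)-f(j)\|_X\le\dist_G(i,j)$. Put $k:=\frac{\log n}{2\log(\Delta+1)}$ and $r:=k/\alpha$. A ball of radius $k$ in $G$ has at most $(\Delta+1)^k=\sqrt n$ vertices, so $q_{f,r}\le n^{-1/2}$ everywhere. Now apply Proposition~\ref{prop:smallball} to the simple random walk on $G$.
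\end{proof}

For fixed $\Delta,\beta$ and $\alpha=\Omega(\log n)$, this bound is $\Omega\big(\log n/\log(1+\alpha/\log n)\big)$. The same estimate was proved for random regular graphs in \cite{ATmodulus}, where it settled Question~22 of Naor \cite{NaorICM}. By Corollary~\ref{cor:bilip}, any explicit family of bounded-degree expanders serves equally well.

\bigskip

We turn to sharpness. For $\ell\ge4$, let $G$ be the strong product of $m$ cycles of length $\ell$. That is, two distinct points of $(\mathbb Z/\ell\mathbb Z)^m$ are adjacent if they differ by at most one in each coordinate. Then $n=\ell^m$ and $\omega(G)=2^m$. The adjacency eigenvalues are $\prod_{i\le m}(1+2\cos(2\pi k_i/\ell))-1$ with integer $k_i$, so the spectral gap is at least $\frac23(1-\cos(2\pi/\ell))\ge\ell^{-2}=:\beta$. A product of regular $\ell$--gons with unit sides realizes $G$ in the $\ell_\infty$--sum of $m$ Euclidean planes. This space has dimension
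$$
2m\le\frac{8\log(n/\omega(G))}{\log(1/\beta)},
$$
so the denominator in Theorem~\ref{thm:main}(A) has the correct order.

The following consequence of a known construction shows that no lower bound valid for all norms can exceed the order $\log n$, however large the degree is.

\begin{proposition}\label{prop:acute}
Every graph $G$ on $n\ge2$ vertices embeds geometrically into some normed space of dimension $d=\lceil\log_2n\rceil+1$.
\end{proposition}

\begin{proof}
Gerencs\'er and Harangi \cite{GH} constructed $2^{d-1}+1$ points in $\RR^d$, any three of which form an acute triangle. Choose $x_1,\dots,x_n$ among them. For $i\neq j$, the functional $\langle\cdot,x_i-x_j\rangle$ attains its maximum over these points only at $x_i$, and its minimum only at $x_j$. Let $K_0$ be the convex hull of $0$ and the vectors $\pm(x_k-x_l)$, $\{k,l\}\in E(G)$. It follows that $x_i-x_j\notin K_0$ whenever $\{i,j\}\notin E(G)$. Take a sufficiently small closed Euclidean neighborhood of $K_0$ as the unit ball.
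\end{proof}

\section{Construction of the smoothing scheme}\label{sec:smoothing}

In this section we bound the entropy of $f(u)$ at one scale by the entropies of the increment $f(v)-f(u)$ at all larger scales. The argument is Euclidean, and the norm of $X$ plays no role in it. Combining a spectral gap with Fisher information and integrating along a Gaussian semigroup is an idea of Ball, Barthe and Naor \cite{BBN}; see also \cite{BN}. Those works use the gap of a density to obtain entropy jumps. Here the gap belongs to a Markov chain, and it is applied to the score function with the Gaussian noise held fixed.

Below, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. The letters $Z,Z_1,Z_2$ denote standard Gaussian vectors in $\RR^d$, independent of each other and of all discrete variables in use. We write $H$ for Shannon entropy and $h$ for differential entropy, and we refer to \cite{CT} for their basic properties.

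\begin{definition}[Smoothed entropy]
Let $\xi$ be a finitely supported random vector in $\RR^d$, and let $s>0$. Denote the density of $\xi+\sqrt sZ$ by $p_s$, and its {\it score} by $\rho_s:=\nabla\log p_s$. Define
$$
\calI_\xi(s):=h(\xi+\sqrt sZ)-\frac d2\log(2\pi es),\qquad
J_\xi(s):=\EE\big|\rho_s(\xi+\sqrt sZ)\big|^2.
$$
\end{definition}

\begin{remark}\label{rem:regular}
Let $Y:=\xi+\sqrt sZ$. Then $\rho_s(y)=(m_s(y)-y)/s$, where $m_s(y):=\EE[\xi\mid Y=y]$. The map $m_s$ and each of its spatial derivatives are bounded, locally uniformly in $s$, and $p_s$ has Gaussian tails. This justifies the differentiations under the integral sign and the integrations by parts below. In particular, for every smooth $F:\RR^d\to\RR^d$ with bounded derivative,
\begin{equation}\label{eq:ibp}
\EE\langle\rho_s(Y),F(Y)\rangle=-\EE\,\dv F(Y).
\end{equation}
\end{remark}

The following facts are classical; see, for instance, \cite{Villani} for the third.

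\begin{lemma}\label{lem:heat}
Let $\xi$ be finitely supported, and let $s>0$.
\begin{enumerate}
\item For every $x\in\RR^d$, we have $0\le\calI_\xi(s)\le\frac d2\log\big(1+\frac{\EE|\xi-x|^2}{sd}\big)$.
\item If $\eta$ is a random variable with finitely many values, and $\xi^{(b)}$ has the law of $\xi$ given $\eta=b$, then $\calI_\xi(s)\le H(\eta)+\sum_b\PP\{\eta=b\}\,\calI_{\xi^{(b)}}(s)$.
\item $\frac{d}{ds}h(\xi+\sqrt sZ)=\frac12J_\xi(s)$ and $J_\xi'(s)=-\EE\|\nabla\rho_s(\xi+\sqrt sZ)\|_{\HS}^2$.
\item $sJ_\xi(s)\le d$, and $sJ_\xi(s)\to d$ as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim 1 holds because conditioning on $\xi$ does not increase entropy, and Gaussians maximize entropy for a given second moment. Claim 2 says that the mutual information between $\eta$ and $Y=\xi+\sqrt sZ$ is at most $H(\eta)$.

Let $\calL$ be the Laplacian, so that $\partial_sp_s=\frac12\calL p_s$. One integration by parts gives the first identity of claim 3, which is de Bruijn's identity. For the second, put $\phi:=\log p_s$. Then $\partial_s\phi=\frac12(\calL\phi+|\nabla\phi|^2)$, and therefore
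$$
J_\xi'(s)=\int p_s\Big(\tfrac12\calL|\nabla\phi|^2+\langle\nabla\phi,\nabla\calL\phi\rangle+\langle\nabla\phi,\nabla|\nabla\phi|^2\rangle\Big).
$$
The middle term equals $\frac12\calL|\nabla\phi|^2-\|\nabla^2\phi\|_{\HS}^2$, and the last term contributes $-\int p_s\,\calL|\nabla\phi|^2$. The identity follows.

Finally, $\sqrt s\,\rho_s(Y)=-\EE[Z\mid Y]=-Z+(m_s(Y)-\xi)/\sqrt s$, and $|m_s(Y)-\xi|$ is at most the diameter of the support of $\xi$. This gives claim 4.
\end{proof}

For the rest of the section, fix a chain with gap at least $\beta\in(0,1]$ and a map $f:[n]\to\RR^d$. Write
$$
\xi:=f(u),\qquad\zeta:=f(v)-f(u).
$$
We smooth the two endpoints twice. Independent noise blurs the increment, and common noise then blurs the position while leaving the increment unchanged.

\begin{definition}[Smoothing scheme]
For $a,t>0$, define
\begin{gather*}
A:=f(u)+\sqrt aZ_1,\qquad A':=f(v)+\sqrt aZ_2,\qquad W:=A'-A,\\
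Y_t:=A+\sqrt tZ,\qquad Y_t':=A'+\sqrt tZ=Y_t+W.
\end{gather*}
Let $M_a(t):=h(Y_t)-h(Y_t\mid W)=h(W)-h(W\mid Y_t)\ge0$ be the mutual information between $W$ and $Y_t$.
\end{definition}

\begin{remark}\label{rem:conditional}
Both $Y_t$ and $Y_t'$ have the law of $\xi+\sqrt{t+a}\,Z$. Moreover,
$$
Y_t=\frac{f(u)+f(v)}2-\frac W2+\Big(\frac{\sqrt a}2(Z_1+Z_2)+\sqrt tZ\Big),
$$
and the term in parentheses is independent of $(u,v,W)$. Hence, given $W=w$, the vector $Y_t$ has the law of $\xi_w+\sqrt{t+a/2}\,Z$. Here the law of $\xi_w$ does not depend on $t$, and it is supported on a translate of a fixed finite set. In particular, \eqref{eq:ibp} and Lemma~\ref{lem:heat} apply conditionally on $W$, and the conditional entropies and Fisher informations are bounded uniformly in $w$.
\end{remark}

\begin{lemma}\label{lem:scheme}
For all $a,t>0$, the following hold.
\begin{enumerate}
\item (Preservation of the gap) If $g:\RR^d\to\RR^d$ satisfies $\EE|g(A)|^2<\infty$, then
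$$
\EE|g(A)-\EE g(A)|^2\le\frac1{2\beta}\,\EE|g(A)-g(A')|^2.
$$
\item (Lower bound on the information)
$$
d-t\,J_\xi(t+a)\le\frac4\beta\,M_a(t).
$$
\item (Upper bound on the information)
$$
M_a(t)\le\calI_\zeta(2a)+\frac{d\,a}{2(t+a)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Proof of claim 1.} Working coordinatewise, we may assume that $g$ is scalar and $\EE g(A)=0$. The function $\bar g(i):=\EE g(f(i)+\sqrt aZ_1)$ has $\pi$--mean zero. By the independence of $Z_1$ and $Z_2$, and by Jensen's inequality,
$$
\EE\,g(A)g(A')=\langle P\bar g,\bar g\rangle_\pi\le(1-\beta)\langle\bar g,\bar g\rangle_\pi\le(1-\beta)\,\EE g(A)^2.
$$
Since $A$ and $A'$ have the same law, the claim follows by expanding the square.

\medskip

\textbf{Proof of claim 2.} Keep $a$ fixed, and abbreviate
$$
J(t):=J_\xi(t+a),\qquad\widetilde J(t):=\int J_{\xi_w}(t+a/2)\,\PP\{W\in dw\}.
$$
We first establish the differential inequality
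\begin{equation}\label{eq:diff}
\big(tJ(t)\big)'\le\frac2\beta\big(\widetilde J(t)-J(t)\big).
\end{equation}
Fix $t$, let $\rho$ be the score of $Y_t$, and define $\psi(z):=\EE\,\rho(A+\sqrt tz)$. Then $\psi(Z)=\EE[\rho(Y_t)\mid Z]$, and $\EE\psi(Z)=0$ by \eqref{eq:ibp} with constant $F$. The Gaussian Poincar\'e inequality, followed by Jensen's inequality, gives
$$
\EE|\psi(Z)|^2\le\EE\|\nabla\psi(Z)\|_{\HS}^2\le t\,\EE\|\nabla\rho(Y_t)\|_{\HS}^2=-tJ'(t),
$$
where the equality is Lemma~\ref{lem:heat}(3). Consequently,
\begin{equation}\label{eq:step}
\big(tJ(t)\big)'\le J(t)-\EE|\psi(Z)|^2=\EE|\rho(Y_t)-\psi(Z)|^2\le\frac1{2\beta}\,\EE|\rho(Y_t)-\rho(Y_t')|^2.
\end{equation}
In the last step we conditioned on $Z=z$ and applied claim 1 to $g=\rho(\cdot+\sqrt tz)$.

Next, let $\sigma$ be the score of the conditional law of $Y_t$ given $W$, evaluated at $Y_t$. Thus $\EE|\sigma|^2=\widetilde J(t)$. Conditionally on $W=w$, apply \eqref{eq:ibp} once with $F=\rho$ and once with $F=\rho(\cdot+w)$. Averaging over $w$ yields
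$$
\EE\langle\sigma,\rho(Y_t)\rangle=-\EE\,\dv\rho(Y_t),\qquad
\EE\langle\sigma,\rho(Y_t')\rangle=-\EE\,\dv\rho(Y_t').
$$
The vectors $Y_t$ and $Y_t'$ have the same law, so both right-hand sides equal $J(t)$, by the unconditional form of \eqref{eq:ibp}. It follows that
$$
\EE|\sigma-\rho(Y_t)|^2=\EE|\sigma-\rho(Y_t')|^2=\widetilde J(t)-J(t).
$$
By the triangle inequality, $\EE|\rho(Y_t)-\rho(Y_t')|^2\le4(\widetilde J(t)-J(t))$. Together with \eqref{eq:step}, this proves \eqref{eq:diff}.

Now let $t_1>t$. We apply de Bruijn's identity to $\xi$ and to each $\xi_w$, and use Tonelli's theorem to average over $w$. This gives
$$
M_a(t)-M_a(t_1)=\frac12\int_t^{t_1}\big(\widetilde J(s)-J(s)\big)\,ds.
$$
Integrating \eqref{eq:diff} and using $M_a(t_1)\ge0$, we obtain $t_1J(t_1)-tJ(t)\le\frac4\beta M_a(t)$. By Lemma~\ref{lem:heat}(4), $t_1J(t_1)\to d$ as $t_1\to\infty$, and the claim follows.

\medskip

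\textbf{Proof of claim 3.} The vector $W$ has the law of $\zeta+\sqrt{2a}\,Z$, so $h(W)=\calI_\zeta(2a)+\frac d2\log(2\pi e\cdot2a)$. Given $(u,v)$, the $d$ pairs formed by corresponding coordinates of $W$ and $Y_t$ are independent and Gaussian, with variances $2a$ and $t+a$ and covariance $-a$. Hence
$$
h(W\mid Y_t)\ge h(W\mid Y_t,u,v)=\frac d2\log\Big(2\pi e\Big(2a-\frac{a^2}{t+a}\Big)\Big).
$$
Subtracting, we get $M_a(t)\le\calI_\zeta(2a)-\frac d2\log\big(1-\frac a{2(t+a)}\big)$. It remains to use $-\log(1-x)\le2x$ for $0\le x\le1/2$.
\end{proof}

\begin{proposition}[Entropic Poincar\'e inequality]\label{prop:entropic}
For every chain with gap at least $\beta$ and every $f:[n]\to\RR^d$,
$$
\calI_{f(u)}(1)\le\frac1\beta\Big(d+4\int_1^\infty\calI_{f(v)-f(u)}(s)\,\frac{ds}s\Big).
$$
\end{proposition}

\begin{proof}
For $s\ge1$, apply claims 2 and 3 of Lemma~\ref{lem:scheme} with $a:=\sqrt s/2$ and $t:=s-a>0$:
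$$
d-sJ_\xi(s)\le d-tJ_\xi(s)\le\frac4\beta\,\calI_\zeta(\sqrt s)+\frac d{\beta\sqrt s}.
$$
By Lemma~\ref{lem:heat}, we have $\calI_\xi'(s)=-(d-sJ_\xi(s))/(2s)$, and $\calI_\xi(s)\to0$ as $s\to\infty$. Therefore
$$
\calI_\xi(1)=\int_1^\infty\frac{d-sJ_\xi(s)}{2s}\,ds\le\frac2\beta\int_1^\infty\calI_\zeta(\sqrt s)\,\frac{ds}s+\frac d\beta.
$$
Taking $\sqrt s$ as the new variable of integration completes the proof.
\end{proof}

\section{Proof of Main Result}\label{sec:pf}

We first deduce Theorem~\ref{thm:main} from the small-ball inequality and from a statement about Gaussian measures of convex bodies. The two remaining subsections prove these ingredients.

\subsection{Preliminaries}

A {\it body} is an origin-symmetric compact convex subset of $\RR^d$ with non-empty interior. We write $\|\cdot\|_K$ for the norm with unit ball $K$, and $N(K,K')$ for the least number of translates of $K'$ that cover $K$. Comparing volumes gives $N(K,\theta K)\le(1+2/\theta)^d$ for all $\theta>0$. Set
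$$
D:=\{x\in\RR^d:\ |x|\le\sqrt d\}.
$$
We use four known results.

\begin{lemma}[Regular $M$--position; Pisier \cite{PisierCrelle}, {\cite[Chapter~7]{PisierBook}}]\label{lem:pisier}
There is a universal constant $\CP\ge1$ such that every body in $\RR^d$ has an invertible linear image $K$ satisfying
\begin{equation}\label{eq:position}
N(K,\tau D)\le e^{\CP d/\tau}\quad\text{and}\quad N(D,\tau K)\le e^{\CP d/\tau}\qquad\text{for all }\tau\ge1.
\end{equation}
\end{lemma}

\begin{lemma}[$\ell$--position; Figiel and Tomczak-Jaegermann \cite{FT}, Pisier {\cite[Chapters~2 and~3]{PisierBook}}]\label{lem:ell}
There is a universal constant $C_\ell$ with the following property. Suppose that a body $K$ satisfies $\theta D\subset K\subset b\,\theta D$ for some $\theta>0$ and $b\ge1$. Then $K$ has an invertible linear image $K_1$ with
$$
\EE\|Z\|_{K_1}\cdot\EE\sup_{x\in K_1}\langle x,Z\rangle\le C_\ell\,d\,\log(1+b).
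$$
\end{lemma}

\begin{lemma}[Anderson \cite{Anderson}]\label{lem:anderson}
If $\mu$ is a finite measure on $\RR^d$ with an even log-concave density, then $\mu(x+K)\le\mu(K)$ for every body $K$ and every $x\in\RR^d$.
\end{lemma}

\begin{lemma}[Gaussian correlation; Royen \cite{Royen}, see also \cite{LM}]\label{lem:royen}
If $\gamma$ is a centered Gaussian measure on $\RR^m$, then $\gamma(F_1\cap F_2)\ge\gamma(F_1)\gamma(F_2)$ for all closed, convex, origin-symmetric sets $F_1,F_2\subset\RR^m$.
\end{lemma}

Part (B) requires a Gaussian vector that becomes far less likely to lie in $K$ after a slight dilation. The next proposition provides one. Its proof is given in Section~\ref{sec:pf-steep}.

\begin{proposition}[Steep Gaussian vectors]\label{prop:steep}
There is a universal constant $C_1$ with the following property. Given $\Delta\ge3$, set
$$
\lambda:=\sqrt{\frac\Delta{\Delta-1}},\qquad L:=2\Delta^2+1,\qquad k:=\lceil C_1\Delta\log\Delta\rceil.
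$$
For every $d\ge2L^k$ and every body $K\subset\RR^d$, there exist $\eps\ge L^{-k}$ and an invertible matrix $T$ such that
$$
\PP\{TZ\in K\}\ge e^{-\eps d}\qquad\text{and}\qquad\PP\{\lambda TZ\in K\}\le e^{-L\eps d}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(A)]
Let $f$ be a geometric embedding of $G$ into a $d$--dimensional space, and consider the simple random walk on $G$. Every edge has length at most one, so Proposition~\ref{prop:smallball} applies. The vertices mapped into a ball of radius $1/2$ are pairwise adjacent, whence $q_{f,1/2}\le\omega(G)/n$ everywhere. Thus
\[
\log\frac n{\omega(G)}\le d\log\Big(C_0+\frac{2C_0}\beta\Big)\le d\log\frac{3C_0}\beta.\qedhere
\]
\end{proof}

The construction for part (B) starts from a random linear image of the incidence vectors of $G$, in the spirit of \cite{FM}. Independent edge vectors are also used for trees in \cite{ADTT}. We then condition on all edges being short. To control the effect of this conditioning, we separate near and far constraints, as in the Boppana--Spencer proof of Janson's inequality \cite{BS}.

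\begin{proof}[Proof of Theorem~\ref{thm:main}(B)]
Let $\lambda,L,k$ be as in Proposition~\ref{prop:steep}. For $C$ large enough we have $e^{C\Delta\log^2\Delta}\ge3L^k$, so $d:=\dim X\ge3L^k\log n\ge2L^k$. Identify $X$ with $(\RR^d,\|\cdot\|_K)$, and take $\eps$ and $T$ from the proposition. Note that $\eps d\ge3\log n$.

Let $g_e$, $e\in E(G)$, and $g_i$, $i\in[n]$, be independent standard Gaussian vectors in $\RR^d$. Define
$$
x_i:=\frac1{\sqrt{2\Delta-2}}\;T\Big(\sqrt{\Delta-\deg(i)}\;g_i+\sum_{e\ni i}g_e\Big),\qquad i\in[n].
$$
If $e=\{i,j\}$ is an edge, then $g_e$ cancels in $x_i-x_j$, and this difference has the law of $TZ$. If $i\ne j$ are not adjacent, the difference has the law of $\lambda TZ$. Hence the event $\calE_{ij}:=\{x_i-x_j\in K\}$ has probability at least $e^{-\eps d}$ for edges, and at most $e^{-L\eps d}$ for non-edges.

Each $\calE_{ij}$ is a closed, convex, symmetric subset of the underlying Gaussian space. Let $\calE$ be the intersection of the events $\calE_{ij}$ over all edges. By Lemma~\ref{lem:royen}, $\PP(\calE)>0$.

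Fix distinct non-adjacent vertices $i,j$. Call an edge {\it near} if one of its endpoints is a neighbor of $i$ or of $j$, and {\it far} otherwise. There are at most $2\Delta^2$ near edges, and they include all edges containing $i$ or $j$. Write $\calE=\calE_{\rm near}\cap\calE_{\rm far}$ accordingly. An endpoint of a far edge is neither equal nor adjacent to $i$ or $j$. Thus $\calE_{\rm far}$ and $\calE_{ij}$ depend on disjoint families of the Gaussian vectors, and so are independent. Using Lemma~\ref{lem:royen} in the denominator,
$$
\PP(\calE_{ij}\mid\calE)\le\frac{\PP(\calE_{ij})\,\PP(\calE_{\rm far})}{\PP(\calE_{\rm near})\,\PP(\calE_{\rm far})}\le\frac{e^{-L\eps d}}{e^{-2\Delta^2\eps d}}=e^{-\eps d}\le n^{-3}.
$$
By a union bound, with positive probability $\calE$ holds while $\calE_{ij}$ fails for every non-edge. The points $x_i$ are almost surely distinct, so some realization is a geometric embedding.
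\end{proof}

\subsection{The small-ball inequality}\label{sec:pf-smallball}

By Lemma~\ref{lem:pisier}, we may assume in this subsection that $X=(\RR^d,\|\cdot\|_K)$, where $K$ satisfies \eqref{eq:position}. The first covering bound in \eqref{eq:position} controls the right-hand side of Proposition~\ref{prop:entropic}. The second relates its left-hand side to balls in $X$.

\begin{lemma}[Entropy of increments]\label{lem:increments}
Let $\zeta$ be finitely supported with $\EE\|\zeta\|_K\le1$. Then $\calI_\zeta(s)\le(\CP+3)\,d\,s^{-1/8}$ for all $s\ge1$.
\end{lemma}

\begin{proof}
We use the inequality $\log(1+y)\le\sqrt y$, valid for $y\ge0$. Put $\tau:=s^{1/8}\ge1$ and $m:=\lfloor\|\zeta\|_K/\tau^2\rfloor$, so that $\EE m\le\tau^{-2}$. Among laws on the non-negative integers with mean at most $\tau^{-2}$, entropy is maximized by the geometric law with that mean. Therefore
$$
H(m)\le\log(1+\tau^{-2})+\tau^{-2}\log(1+\tau^2)\le2/\tau.
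$$
We have $\zeta\in(m+1)\tau^2K$. For each value of $m$, use \eqref{eq:position} to fix a cover of $(m+1)\tau^2K$ by at most $e^{\CP d/\tau}$ translates of $(m+1)\tau^3D$. Let $\eta$ record $m$ together with the first of these translates that contains $\zeta$. Then $H(\eta)\le(2+\CP d)/\tau$. Given $\eta$, the vector $\zeta$ lies in a Euclidean ball of radius $(m+1)\tau^3\sqrt d$. Since $s=\tau^8$, claims 1 and 2 of Lemma~\ref{lem:heat} give
\[
\calI_\zeta(s)\le\frac{2+\CP d}\tau+\frac d2\,\EE\log\Big(1+\frac{(m+1)^2}{\tau^2}\Big)
\le\frac{2+\CP d}\tau+\frac{d\,\EE(m+1)}{2\tau}\le\frac{(\CP+3)d}\tau.\qedhere
\]
\end{proof}

\begin{lemma}[From entropy to balls]\label{lem:balls}
For every $f:[n]\to\RR^d$ and every $r>0$,
$$
\EE\log\frac1{q_{f,r}(u)}\le\calI_{f(u)}(1)+(\CP+2)\,d+d\log(1+4/r).
$$
\end{lemma}

\begin{proof}
Write $q:=q_{f,r}$. Let $\nu$ be the measure on $\RR^d$ obtained by placing mass $\pi(i)/q(i)$ at $f(i)$ for each $i\in[n]$. If $S$ is the set of indices mapped into a given translate of $\frac r2K$, then $q(i)\ge\pi(S)$ for all $i\in S$. Hence every such translate has $\nu$--measure at most one. For $y\in\RR^d$ and an integer $j\ge1$, it follows from \eqref{eq:position} that
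$$
\nu(y+jD)\le N(jD,jK)\,N\big(jK,\tfrac r2K\big)\le e^{\CP d}\,j^d\,(1+4/r)^d.
$$
Split $\RR^d$ into the shells $(j-1)\sqrt d\le|x-y|<j\sqrt d$. Since $\sum_{j\ge1}je^{-(j-1)^2/2}<3$,
\begin{equation}\label{eq:shells}
\int e^{-|y-x|^2/2}\,d\nu(x)\le e^{\CP d}(1+4/r)^d\sum_{j\ge1}\big(je^{-(j-1)^2/2}\big)^d\le\big(3e^{\CP}(1+4/r)\big)^d.
\end{equation}
Let $p$ be the density of $Y:=f(u)+Z$. By Jensen's inequality and \eqref{eq:shells},
\begin{align*}
\EE\log\frac1{q(u)}-h(Y)\le\log\EE\,\frac{p(Y)}{q(u)}
&=\log\int p(y)\int\frac{e^{-|y-x|^2/2}}{(2\pi)^{d/2}}\,d\nu(x)\,dy\\
&\le d\log\big(3e^{\CP}(1+4/r)\big)-\frac d2\log(2\pi).
\end{align*}
Substitute $h(Y)=\calI_{f(u)}(1)+\frac d2\log(2\pi e)$, and note that $\frac12+\log3<2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallball}]
We begin with the standard reduction to a constant gap. Let $m:=\lceil2/\beta\rceil$ and $Q:=\big(\frac12(\mathrm{Id}+P)\big)^m$. The matrix $Q$ is reversible with respect to $\pi$, and its eigenvalues on functions of mean zero lie in $[0,(1-\beta/2)^m]\subset[0,1/2]$. So $Q$ has gap at least $1/2$.

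Let $(u,v')$ be the random pair associated with $Q$. By stationarity and the triangle inequality, $\EE\|f(u)-f(v')\|_K\le m/2\le2/\beta$. Thus $g:=\beta f/2$ satisfies $\EE\|g(u)-g(v')\|_K\le1$. Applying Proposition~\ref{prop:entropic} to $Q$ and $g$, and then Lemma~\ref{lem:increments}, we get
$$
\calI_{g(u)}(1)\le2\Big(d+4(\CP+3)\,d\int_1^\infty s^{-9/8}\,ds\Big)=(64\,\CP+194)\,d.
$$
Since $q_{f,r}=q_{g,\beta r/2}$, Lemma~\ref{lem:balls} yields
$$
\EE\log\frac1{q_{f,r}(u)}\le(65\,\CP+196)\,d+d\log\Big(1+\frac8{\beta r}\Big).
$$
This is the assertion with $C_0:=8\exp(65\,\CP+196)$.
\end{proof}

\subsection{Steep Gaussian vectors}\label{sec:pf-steep}

For a body $K\subset\RR^d$ and $\eps\in(0,1]$, define
$$
R_K(\eps):=\sup\bigg\{\Big(\frac{|\det T|}{\Vol K}\Big)^{1/d}:\ T\text{ invertible},\ \ \PP\{TZ\in K\}\ge e^{-\eps d}\bigg\}.
$$
This quantity is positive, non-decreasing in $\eps$, and unchanged when $K$ is replaced by an invertible linear image. Proposition~\ref{prop:steep} will follow by pigeonholing, once we know that $R_K(\eps)$ decays more slowly than any power of $\eps$. The truncation used to prove this is a variant of one step of Milman's isomorphic symmetrization \cite{Milman}.

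\begin{lemma}[Slow decay]\label{lem:slow}
There is a universal constant $C_2$ such that, for every body $K\subset\RR^d$,
$$
R_K(1)\le2,\qquad\text{and}\qquad R_K(\eps)\ge\frac1{C_2\log(2/\eps)}\quad\text{whenever }2/d\le\eps\le1.
$$
\end{lemma}

\begin{proof}
The density of $TZ$ is at most $(2\pi)^{-d/2}|\det T|^{-1}$. Hence $R_K(1)\le e/\sqrt{2\pi}\le2$.

For the second bound, assume that $K$ satisfies \eqref{eq:position}. Set
$$
\tau:=2\CP/\eps,\qquad K':=(K\cap\tau D)+\tau^{-1}D.
$$
The body $K$ is covered by at most $e^{\eps d/2}$ translates of $\tau D$. Applying Lemma~\ref{lem:anderson} to the Lebesgue measure restricted to $K$, we get
\begin{equation}\label{eq:volume}
\Vol K\le e^{\eps d/2}\Vol(K\cap\tau D)\le e^{d/2}\Vol K'.
\end{equation}
Likewise, $\tau^{-1}D$ is covered by at most $e^{\eps d/2}$ translates of $K$. Therefore $N(K',2K)\le e^{\eps d/2}$.

Since $\tau^{-1}D\subset K'\subset2\tau D$, Lemma~\ref{lem:ell} applies to $K'$ with $b=2\tau^2$. After rescaling, it gives an invertible matrix $S$ such that $K_1:=S^{-1}K'$ satisfies
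$$
\EE\|Z\|_{K_1}=\frac12,\qquad\EE\sup_{x\in K_1}\langle x,Z\rangle\le2C_\ell\,d\log(1+2\tau^2).
$$
Urysohn's inequality \cite[Chapter~1]{PisierBook}, in Gaussian form, states that $(\Vol K_1)^{1/d}\le\frac{C'}d\,\EE\sup_{x\in K_1}\langle x,Z\rangle$ with a universal constant $C'$. Together with \eqref{eq:volume}, this shows that $T:=S/2$ satisfies
$$
\Big(\frac{\Vol K}{|\det T|}\Big)^{1/d}\le2\sqrt e\,(\Vol K_1)^{1/d}\le4\sqrt e\,C'C_\ell\log(1+2\tau^2)\le C_2\log(2/\eps).
$$

It remains to check the constraint on $T$. By Markov's inequality, the bound on $N(K',2K)$, and Lemma~\ref{lem:anderson} applied to the law of $SZ$,
$$
\frac12\le\PP\{SZ\in K'\}\le e^{\eps d/2}\,\PP\{SZ\in2K\}=e^{\eps d/2}\,\PP\{TZ\in K\}.
$$
As $\eps d\ge2$, we conclude that $\PP\{TZ\in K\}\ge e^{-\eps d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steep}]
We have $\lambda\ge e^{1/(2\Delta)}$, and so $\lambda^k\ge\Delta^{C_1/2}$. On the other hand, for $C_1\ge1$ the quantity $\log(2L^k)$ is at most a universal multiple of $C_1\Delta^3$. Thus, if $C_1$ is a sufficiently large universal constant, then $\lambda^k>2C_2\log(2L^k)$ for all $\Delta\ge3$. Since $L^{-k}\ge2/d$, Lemma~\ref{lem:slow} gives
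$$
\prod_{j=1}^k\frac{R_K(L^{-j+1})}{R_K(L^{-j})}=\frac{R_K(1)}{R_K(L^{-k})}\le2C_2\log(2L^k)<\lambda^k.
$$
Hence some $\eps=L^{-j}$ with $1\le j\le k$ satisfies $R_K(L\eps)<\lambda R_K(\eps)$. By the definition of $R_K(\eps)$, there is an invertible $T$ with
$$
\PP\{TZ\in K\}\ge e^{-\eps d}\qquad\text{and}\qquad\Big(\frac{|\det(\lambda T)|}{\Vol K}\Big)^{1/d}>R_K(L\eps).
$$
By the definition of $R_K(L\eps)$, the second inequality forces $\PP\{\lambda TZ\in K\}<e^{-L\eps d}$.
\end{proof}

\end{document}
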